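\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nil}{\mathbf{nil}}
\newcommand{\nul}{\mathit{null}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\wand}{\mathrel{-\!\!*}}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\tup}[1]{\boldsymbol{#1}}
\newcommand{\DLL}{\mathtt{DLL}}
\newcommand{\REV}{\mathtt{REV}}
\newcommand{\ax}{\mathtt{a}}
\newcommand{\bx}{\mathtt{b}}
\newcommand{\cx}{\mathtt{c}}
\newcommand{\dx}{\mathtt{d}}

\begin{document}

\title{Deciding Local Entailments in Inductive Separation Logic
without Rotating Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Inductive definitions in Separation Logic can build the same data structure
from different starting cells. Iosif, Rogalewicz and Vojnar reduced entailment
between connected definitions to inclusion of tree automata, soundly in general
and completely for local definitions, by closing an automaton under rotations
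of canonically tiled trees. We give a short proof that needs neither tiles nor
rotations. One automaton accepts the derivations of the left-hand side, and the
other reads such a derivation and proves the right-hand side, cell by cell.
Only the left-hand side has to be local. We also recover the polynomial
reduction and EXPTIME-completeness under a condition on parameters, and show
that they fail without one unless EXPTIME${}={}$EXPSPACE.
\end{abstract}

\section{Introduction}

Separation Logic (SL) \cite{reynolds} describes linked data structures by
inductive rules, and a verifier based on it has to decide entailments between
the predicates so defined. Equivalent predicates may unfold very differently. A
doubly-linked list, for instance, can be built from its first cell, from its
last cell, or from any cell in between.

Iosif, Rogalewicz and Vojnar \cite{irv} treat this problem for \emph{local}
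structures, in which all pointers run along the edges of one tree. Their main
theorem reduces entailment to language inclusion between tree automata (TA).
The inclusion test is sound for connected systems of rules, and complete when
both sides are local. Their proof translates both sides into a common alphabet
of canonical tiles, shows that two tilings of one heap are rotations of each
other, and closes the right-hand automaton under rotation. Non-local systems
require a second kind of tile and of rotation.

This paper proves the theorem with a different pair of automata. Both of them
read derivations of the \emph{left-hand} side, so there are no two encodings to
reconcile. The states of the right-hand automaton are SL formulae, and its
transitions are valid entailments, which makes soundness a direct induction.
Completeness comes from the fact that a tree is its own only spanning tree.
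Cutting an edge of the left-hand derivation therefore cuts the right-hand
derivation at a single atom $b$. The part below the cut satisfies either $b$ or
$b \wand G$, where $G$ is the right-hand side. With some quantifiers in front,
these formulae are the states.

The whole argument is in Sections~\ref{sec:der} and~\ref{sec:ta}. It needs no
locality of the right-hand side, and none of the restrictions that \cite{irv}
places on equalities and on parameter passing.

The running time needs a qualification. The reduction is claimed in \cite{irv}
to be polynomial for all systems. This is impossible unless
EXPTIME${}={}$EXPSPACE, because local entailment turns out to be EXPSPACE-hard.
Section~\ref{sec:complexity} proves this. It then establishes the polynomial
reduction and EXPTIME-completeness for systems that, after preprocessing,
either pass the syntactic locality test of \cite{irv} or have bounded arity.

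\medskip\noindent\emph{Related work.}
The closest work is \cite{irv}. Splitting rules, the uniqueness of a local
spanning tree and the EXPTIME lower bound all come from there and are proved
again below. Our states $b \wand G$ play the role of its reversed states.
Entailment for a large class of structures of bounded tree width is decidable
by translation to monadic second-order logic \cite{irs}, and is
2-EXPTIME-complete \cite{eip20,eip21,mpz}. The procedures of Matheja, Pagel and
Zuleger \cite{mpz} and of Echenim, Iosif and Peltier \cite{eip21} summarize a
heap by forests of partial derivations. In \cite{mpz} these are written as
magic wands under an $\exists\forall$ prefix. We borrow this idea in its
simplest case, one tree with at most one hole, where no calculus for composing
forests is needed. Writing derivations over a finite set of reusable names goes
back to Chaudhuri and Vardi \cite{cv}. Checking their consistency by recording
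allocated parameters follows Brotherston et al.\ \cite{bfng}.

\section{Definitions}

\subsection{Heaps and Separation Logic}

Let $\Loc$ be a countably infinite set of locations, containing $\nul$. A
\emph{cell} $\ell \mapsto (\ell_1,\ldots,\ell_k)$, with $k \geq 1$, has the
\emph{address} $\ell$ and \emph{points to} $\ell_1,\ldots,\ell_k$ via the
selectors $1,\ldots,k$. A \emph{heap} is a finite set of cells whose addresses
are pairwise distinct and not $\nul$. The \emph{graph} of a heap is the simple
undirected graph on its addresses in which two distinct addresses are adjacent
if the cell at one of them points to the other.

\begin{definition}
A heap is \emph{local} if its graph is a tree.
\end{definition}

The heap of a state that is local in the sense of \cite[Def.~3]{irv} is local.
Self-loops and pointers to unallocated locations are unrestricted.

We use the standard strict semantics, for formulae whose free variables have
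been replaced by locations. A cell $c$, read as a formula, holds only in the
heap $\{c\}$. A heap satisfies $\varphi * \psi$ if it splits into a model of
$\varphi$ and a model of $\psi$. A heap $h$ satisfies the \emph{magic wand}
$\varphi \wand \psi$ if $h \cup h' \models \psi$ for every
$h' \models \varphi$ that shares no address with $h$. Quantifiers range over
$\Loc$.

\subsection{Inductive Definitions}

An \emph{atom} is a predicate applied to a tuple of arguments. An
\emph{inductive system} is a finite set of rules
\[
  a_0 \;\Leftarrow\; c_1 * \cdots * c_k * a_1 * \cdots * a_m \wedge \Pi
  \qquad (k \geq 1,\ m \geq 0).
\]
The \emph{conclusion} $a_0$ is an atom over distinct formal parameters. The
$c_i$ are cells over variables, the \emph{calls} $a_1,\ldots,a_m$ are atoms
over variables, and $\Pi$ is a conjunction of equalities between variables.

We fix an entailment query $P(\tup\alpha) \models Q(\tup\alpha)$. Its actual
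parameters $\tup\alpha$ and the variable $\nil$ are the \emph{globals}, and
rules may mention them. A variable of a rule that is neither a global nor a
formal parameter is existentially quantified.

\begin{definition}\label{def:connected}
Read each rule modulo its equalities. A \emph{root} of a rule is a variable
from which all variables in its cells can be reached by following pointers. A
system is \emph{connected} if every rule has a root and every call $R(\tup y)$
has a \emph{distinguished} position $i$ such that $y_i$ occurs in a cell of the
calling rule and the $i$-th parameter of $R$ is a root of every rule of $R$.
\end{definition}

This covers the connected systems of \cite[Def.~4]{irv}. We adopt two
conventions. First, we replace $P(\tup\alpha)$ and $Q(\tup\alpha)$ by new
predicates $H$ and $G$ without parameters, the \emph{hypothesis} and the
\emph{goal}. Their rules are copies of those of $P$ and $Q$, with $\tup\alpha$
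substituted for the formal parameters. Second, every atom, including $H$ and
$G$, carries the tuple of globals as additional, unwritten arguments.

\begin{example}\label{ex:dll}
The following predicates from \cite{irv} build a doubly-linked list from the
front and from the back:
\[
\begin{array}{rcl}
\DLL(hd,pv,tl,nx) & \Leftarrow & hd \mapsto (nx,pv) \wedge hd = tl\\
\DLL(hd,pv,tl,nx) & \Leftarrow & hd \mapsto (x,pv) * \DLL(x,hd,tl,nx)\\
\REV(hd,pv,tl,nx) & \Leftarrow & hd \mapsto (nx,pv) \wedge hd = tl\\
\REV(hd,pv,tl,nx) & \Leftarrow & tl \mapsto (nx,x) * \REV(hd,pv,x,tl).
\end{array}
\]
Our running query is
$\DLL(\ax,\bx,\cx,\dx) \models \REV(\ax,\bx,\cx,\dx)$.
\end{example}

\subsection{Tree Automata}\label{sec:prelim-ta}

Trees are finite and ordered. The root is $\epsilon$, and the children of a
node $p$ are $p.1,\ldots,p.m$. A TA has finitely many states, some of them
final, and finitely many transitions $\sigma(q_1,\ldots,q_m) \to q$. A
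\emph{run} on a tree $t$ gives each node $p$ a state $q_p$ such that
$t(p)(q_{p.1},\ldots,q_{p.m}) \to q_p$ is a transition. The language $\lang{A}$
of a TA $A$ consists of the trees that have a run with $q_\epsilon$ final.
Deciding $\lang{A} \subseteq \lang{B}$ is EXPTIME-complete under
polynomial-time many-one reductions \cite{seidl,tata}. We use this fact only in
Section~\ref{sec:complexity}.

\section{Derivations and Semantics of Inductive Definitions}\label{sec:der}

An \emph{instance} of a rule over a set $U$ is obtained by replacing all
variables, globals included, by elements of $U$ so that $\Pi$ holds, and then
dropping $\Pi$. The image of an instance under any map is again an instance.

A \emph{derivation} is a tree of instances over $\Loc$ in which the calls of
each node are, in order, the conclusions of its children, and all occurrences
of cells have distinct addresses other than $\nul$. Its cells form a heap, and
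all its nodes give the globals the same values. A heap satisfies an atom $a$ if
it is the heap of a derivation whose root has the conclusion $a$. This is the
usual semantics by finite unfoldings.

A \emph{derivation of $H$} is one whose root has the predicate $H$ and in which
$\nil$ has the value $\nul$, and likewise for $G$. Thus $H \models G$ means
that for every derivation of $H$ there is a derivation of $G$ with the same
heap and the same globals.

\begin{definition}\label{def:local}
$H$ is \emph{local} if every derivation of $H$ is the image, under some map
$f : \Loc \to \Loc$, of a derivation of $H$ whose heap is local.
\end{definition}

Locality in \cite[Def.~7]{irv} asks that all models be local. It implies ours,
with $f$ the identity.

\begin{example}[cont.\ of Ex.~\ref{ex:dll}]\label{ex:local}
The atom $\DLL(\ax,\bx,\cx,\dx)$ has circular models, in which $\dx = \ax$. It
is local nevertheless, because each derivation is an image of one in which
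$\bx$ and $\dx$ are distinct unallocated locations.
\end{example}

We call a system \emph{normal} if each rule has one cell and, in every
derivation, the cell of each node points to the addresses of its children. A
connected system with one cell per rule is normal. Indeed, the address of a
child is the distinguished argument of its call, so it occurs in the parent's
cell, and it is not the parent's address.

\begin{lemma}\label{lem:normal}
A connected system can be made normal in polynomial time, preserving the models
of $H$ and $G$ and the locality of $H$.
\end{lemma}

\begin{proof}
For each predicate $R$ and each position $i$ distinguished in some call of $R$,
make a copy of $R$ whose rules have the $i$-th parameter as their chosen root.
Redirect every call to the appropriate copy, and keep only the copies, $H$ and
$G$. In the rules of $H$ and $G$, choose any root.

Read each rule modulo $\Pi$. Delete it if two of its cells have the same
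address, or if a distinguished argument is the address of one of its cells,
since it then occurs in no derivation. Otherwise, a search from the chosen root
arranges its cells in a tree in which every cell points to its children. Hang
each call below a cell that points to its distinguished argument. Now cut the
rule into one rule per cell. Each cell other than the top one gets a new
predicate, which is called by the parent cell, receives all variables of the
old rule and repeats $\Pi$.

The result is normal. Cutting and regluing translate the derivations of $H$ and
$G$ back and forth, preserve their heaps, and commute with maps on locations.
\qed
\end{proof}

From now on the system is normal, and we identify the nodes of a derivation
with their addresses. A \emph{twin} of a derivation of $H$ is a derivation of
$G$ with the same heap, the same globals and the same \emph{undirected} tree.
The two roots may differ. The next lemma is our only use of locality.

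\begin{lemma}\label{lem:twin}
If $H$ is local and $H \models G$, then every derivation $D$ of $H$ has a twin.
\end{lemma}

\begin{proof}
Write $D = f(D_0)$, where $D_0$ is a derivation of $H$ with a local heap $h_0$.
The entailment gives a derivation $D_0'$ of $G$ with the same heap and globals.
By normality, $D_0$ and $D_0'$ are spanning trees of the graph of $h_0$. That
graph is a tree, so both are equal to it. The tree $f(D_0')$ has, node for
node, the cells of $D$. Hence it is a derivation, and a twin of $D$.
\qed
\end{proof}

\section{From Inductive Definitions to Tree Automata}\label{sec:ta}

Let $n$ be the size of the normal system together with the list of globals. Let
$v$ be the largest number of variables in a rule, counting all globals. By
normality a node has fewer than $v$ children, so we delete all rules with $v$
or more calls.

Fix a set $N$ of $v$ \emph{names}, and write $N(a)$ for the set of names in an
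atom $a$, including those of the globals. The letters of both automata are the
rule instances over $N$:
\begin{equation}\label{eq:letter}
  \sigma \;=\; (a_0 \Leftarrow c * a_1 * \cdots * a_m).
\end{equation}

\subsection{The Automaton of the Hypothesis}

The states of $A$ are the pairs $(a,X)$, where $a$ is an atom occurring in a
letter and $X \subseteq N(a)$. The set $X$ records which arguments are
allocated in the subtree. For a letter (\ref{eq:letter}), let $u$ be the
address of $c$ and $\nu$ the name of $\nil$. There is a transition
\[
  \sigma\big((a_1,X_1),\ldots,(a_m,X_m)\big) \to (a_0,X_0)
\]
whenever $\{\nu\},\{u\},X_1,\ldots,X_m$ are pairwise disjoint and
\begin{equation}\label{eq:X}
  X_0 = (\{u\} \cup X_1 \cup \cdots \cup X_m) \cap N(a_0).
\end{equation}
A state is final if its predicate is $H$.

Let $t \in \lang{A}$, and let $I_p$ be the set of names in the conclusion of
$t(p)$. A \emph{realization} of $t$ is a family of injections
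$\rho_p : N \to \Loc$ such that $\rho_{p.i}$ agrees with $\rho_p$ on $I_{p.i}$
and the instances $\rho_p(t(p))$ form a derivation of $H$. It is \emph{fresh}
if the locations $\rho_p(x)$, taken over all pairs $(p,x)$ with $p = \epsilon$
or $x \notin I_p$, are pairwise distinct. In that case, define the locations
\emph{private} to the subtree at $p$ by
\begin{equation}\label{eq:K}
  K_p = \rho_p(N \setminus I_p) \cup K_{p.1} \cup \cdots \cup K_{p.m}.
\end{equation}
Every location in $\rho_p(N)$ is introduced at $p$ or at an ancestor of $p$.
Freshness therefore implies that
\begin{equation}\label{eq:disjoint}
  \rho_p(N),\ K_{p.1},\ \ldots,\ K_{p.m} \quad\text{are pairwise disjoint.}
\end{equation}

\begin{lemma}\label{lem:A}
(a) Every derivation of $H$ is given by a realization of some
$t \in \lang{A}$. (b)~Every $t \in \lang{A}$ has a fresh realization.
\end{lemma}

\begin{proof}
(a) Choose injections $\rho_p$ from the root down, so that $\rho_p(N)$ contains
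the at most $v$ locations of the instance at $p$, and the locations in its
conclusion keep the names they had at the parent. Applying $\rho_p^{-1}$ to
this instance gives $t(p)$. Define sets $X_p$ from the leaves up by
(\ref{eq:X}). By induction, $\rho_p(X_p)$ consists of addresses of the subtree
at $p$. All addresses are distinct and not $\nul$, so the disjointness
conditions hold and we have an accepting run.

(b) From the root down, give a new location to every name that is not inherited
from the parent, starting with $\rho_\epsilon(\nu) = \nul$. Then
(\ref{eq:disjoint}) holds. Let $X_p$ be the sets of an accepting run. We show
by induction that the addresses in the subtree at $p$ are distinct and lie in
$\rho_p(X_p) \cup K_p$. The address at $p$ is $\rho_p(u)$, and those in the
$i$-th subtree lie in $\rho_p(X_{p.i}) \cup K_{p.i}$. By (\ref{eq:disjoint})
and the condition on transitions, these sets are pairwise disjoint and avoid
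$\rho_p(u)$. The required containment follows from (\ref{eq:X}) and
(\ref{eq:K}). Finally, $\nu \in I_\epsilon \setminus X_\epsilon$, so $\nul$ is
not an address.
\qed
\end{proof}

\subsection{The Automaton of the Goal}

Consider a rule instance $b_0 \Leftarrow c * b_1 * \cdots * b_l$ over any set.
Let $G$ stand for the goal atom with the same globals, and write $\overline{b}$
for $b \wand G$. The \emph{steps} of the instance are the entailments
\begin{align}
  c * b_1 * \cdots * b_l &\models b_0, \tag{S1}\\
  c * \overline{b_0} * b_1 * \cdots * b_l &\models G, \tag{S2}\\
  c * \overline{b_0} * b_1 * \cdots * b_{j-1} * b_{j+1} * \cdots * b_l
    &\models \overline{b_j} \qquad (1 \leq j \leq l). \tag{S3}
\end{align}
The premises after $c$ may be listed in any order, and $\overline{b_0}$ may be
omitted when $b_0$ is $G$. Steps are valid under every assignment of locations:
(S1) is the rule itself, and the definition of $\wand$ gives (S2) from (S1) and
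(S3) from (S2).

Fix sets $Z_0,\ldots,Z_v$ of $v$ symbols each, disjoint from each other and
from $N$. Take a letter $\sigma$ as in (\ref{eq:letter}) and a step
\[
  c * \lambda_1 * \cdots * \lambda_m \models \lambda_0
\]
of an instance over $N \cup Z_0 \cup \cdots \cup Z_m$ that has the same cell
and the same globals as $\sigma$. For each such pair, the automaton $B$ has the
transition
\[
  \sigma(q_1,\ldots,q_m) \to q_0, \qquad
  q_i = \exists E_i\, \forall U_i\,.\, \lambda_i,
\]
where
\[
  E_0 = (N \setminus N(a_0)) \cup Z_1 \cup \cdots \cup Z_m,
  \qquad E_i = Z_i \quad (i \geq 1),
\]
and $U_i$ consists of all symbols outside $N(a_i) \cup E_i$. Thus only names of
$a_i$ are free in $q_i$. Informally, $E_i$ stands for the locations private to
a subtree, and $U_i$ for the locations that the subtree never sees.

The states of $B$ are these formulae, with vacuous quantifiers dropped, up to
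renaming of bound symbols and their order within a block. The final states are
the atoms over $N$ with the predicate $G$.

\begin{example}[cont.\ of Ex.~\ref{ex:local}]
Let $\sigma$ be $\DLL(y,x,\cx,\dx) \Leftarrow y \mapsto (z,x) *
\DLL(z,y,\cx,\dx)$. The instance $\REV(\ax,\bx,y,z) \Leftarrow y \mapsto (z,x)
* \REV(\ax,\bx,x,y)$ has the same cell, and its step (S3) gives the transition
\[
  \sigma\big(\REV(\ax,\bx,y,z) \wand G\big) \;\to\;
  \big(\REV(\ax,\bx,x,y) \wand G\big).
\]
Each state says that the suffix read so far becomes a model of the goal once
the missing prefix is added.
\end{example}

We can now prove the main result, which corresponds to \cite[Thm.~1]{irv}.

\begin{theorem}\label{thm:main}
Let $P(\tup\alpha) \models Q(\tup\alpha)$ be a query over a connected system,
and let $H$, $A$ and $B$ be as above.
\begin{itemize}
\item {\normalfont[Soundness]} If $\lang{A} \subseteq \lang{B}$, then the
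entailment holds.
\item {\normalfont[Completeness]} If the entailment holds and $H$ is local,
then $\lang{A} \subseteq \lang{B}$.
\end{itemize}
The automata $A$ and $B$ have sizes at most $n \cdot v^{O(v)}$ and
$n^2 \cdot v^{O(v)}$, and can be built in time $n^{O(1)} v^{O(v)}$.
\end{theorem}

\begin{proof}
{[Soundness]} By Lemma~\ref{lem:A}(a), any derivation of $H$ is given by a
realization $(\rho_p)$ of some $t \in \lang{A}$. Let $h_p$ be the heap of its
subtree at $p$, and let $(q_p)$ be an accepting run of $B$ on $t$. We show
$h_p \models \rho_p(q_p)$ by induction from the leaves.

Let the transition at $p$ come from the step
$c * \lambda_1 * \cdots * \lambda_m \models \lambda_0$. The maps $\rho_p$ and
$\rho_{p.i}$ agree on the free names of $q_{p.i}$, so
$h_{p.i} \models \rho_p(\exists Z_i \forall U_i.\lambda_i)$ for $i \geq 1$.
Extend $\rho_p$ to $Z_1,\ldots,Z_m$ by witnesses for these formulae. This fixes
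the values of $E_0$. Let $\eta$ be any further extension to $Z_0$.
Instantiating the universal quantifiers gives
$h_{p.i} \models \eta(\lambda_i)$ for all $i \geq 1$, and the step gives
$h_p \models \eta(\lambda_0)$. As the values of $Z_0$ were arbitrary,
$h_p \models \rho_p(q_p)$. At the root, this says that the whole heap satisfies
$G$, with the same globals.

\smallskip\noindent
{[Completeness]} Let $t \in \lang{A}$. By Lemma~\ref{lem:A}(b) it has a fresh
realization $(\rho_p)$, and by Lemma~\ref{lem:twin} the resulting derivation
$D$ has a twin $D'$. In $D'$, each edge carries an atom, which is a call at one
end and the conclusion at the other. Let $\lambda_\epsilon = G$ at the root of
$D$. For any other node $p$, let $b$ be the atom that $D'$ puts on the edge
between $p$ and its parent in $D$, and set
\[
  \lambda_p = \begin{cases}
    b & \text{if $D$ and $D'$ orient this edge in the same way,}\\
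    \overline{b} & \text{otherwise.}
  \end{cases}
\]
Let $b_0 \Leftarrow c * b_1 * \cdots * b_l$ be the instance of $D'$ at $p$, and
let $p.1,\ldots,p.m$ be the children of $p$ in $D$. Then
\begin{equation}\label{eq:step}
  c * \lambda_{p.1} * \cdots * \lambda_{p.m} \models \lambda_p
\end{equation}
is a step of this instance. It is (S1) if $p$ has the same parent in $D$ and
$D'$, it is (S2) if $p$ is the root of $D$, and it is (S3) if the parent of $p$
in $D$ is its $j$-th child in $D'$. In the last two cases, $\overline{b_0}$ is
missing exactly when $p$ is the root of $D'$, and then $b_0$ is $G$.

Form $q_p$ from $\lambda_p$ as follows: replace the locations in $\rho_p(I_p)$
by their names, bind those in $K_p$ by an outer block $\exists$, and bind all
others by an inner block $\forall$. The state $q_\epsilon$ is final. To check
the transition at $p$, rename the at most $v$ locations of the instance of $D'$
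at $p$ injectively. Use $\rho_p^{-1}$ on $\rho_p(N)$, send those in $K_{p.i}$
into $Z_i$, and send the rest into $Z_0$. This is well defined by
(\ref{eq:disjoint}). It turns (\ref{eq:step}) into a step with the cell and the
globals of $t(p)$. A location is sent into $E_i$, for $i \geq 1$, exactly when
it lies in $K_{p.i}$. By (\ref{eq:K}), it is sent into $E_0$ exactly when it
lies in $K_p$. The free names match because $\rho_p$ and $\rho_{p.i}$ agree on
$I_{p.i}$. So the transition defined by this step is
$t(p)(q_{p.1},\ldots,q_{p.m}) \to q_p$, and $t \in \lang{B}$.

\smallskip\noindent
For the bounds, a rule yields at most $v^v$ letters, and a letter has at most
$v^v$ choices of disjoint sets $X_1,\ldots,X_m$. A rule also has $v^{O(v)}$
steps over the $O(v^2)$ available symbols. All of these can be enumerated
directly.
\qed
\end{proof}

\noindent\emph{Remark.}
The completeness proof uses only the existence of twins. The test therefore
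also proves non-local entailments, for example between trees with linked
leaves, whenever both sides unfold along the same undirected tree. Note also
that some change to the automata of \cite{irv} is needed in any case. The rules
$P(x,y) \Leftarrow x \mapsto (x) \wedge x = y$ and
$Q(x,y) \Leftarrow x \mapsto (x)$ give a valid local entailment. The
translation in \cite{irv} keeps the equality inside the letter, and so produces
two different one-node trees.

\section{Complexity}\label{sec:complexity}

The automata of Theorem~\ref{thm:main} have linear and quadratic size when $v$
is bounded. We first show that a polynomial bound for all local systems is not
to be expected from any construction.

\begin{theorem}\label{thm:expspace}
Entailment is EXPSPACE-hard for connected systems that obey all restrictions of
\cite[Sec.~2.4]{irv} and in which all models of both sides are local. Hence it
has no polynomial-time reduction to TA inclusion unless
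EXPTIME${}={}$EXPSPACE.
\end{theorem}

\begin{proof}
We use invalid computations, as in \cite{ms}. Fix a deterministic Turing
machine for an EXPSPACE-complete language. Given an input, choose a
polynomially large $r$ such that all configurations are shorter than $2^r$. Let
$M \geq 2^r$ be the product of the first $r$ primes. Write a computation as a
word $\#C_0\#C_1\#\cdots\#$ over a fixed alphabet $\{1,\ldots,g\}$, padding
each configuration with blanks to length $M-1$. The symbol at position $j+M$ is
determined by those at $j-1$, $j$ and $j+1$. A word fails to be an accepting
computation exactly when one of the following holds.
\begin{enumerate}
\item It does not begin with the initial configuration, followed by blanks and
enclosed in $\#$'s, or it does not end in $\#$, or it has no accepting state.
\item The distance between some two $\#$'s is not divisible by one of the $r$
primes.
\item It has a non-empty $\#$-free factor whose length is divisible by $M$.
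\item Two positions $j<j'$ not holding $\#$ have exactly one $\#$ between them,
$M$ divides $j'-j$, and the symbol at $j'$ is not the one determined by those
around $j$.
\end{enumerate}
Indeed, if 2 and 3 fail, then consecutive $\#$'s are exactly $M$ apart, and
$j'=j+M$ in~4. These words are recognized by a nondeterministic word automaton
$W$ of polynomial size in which some transitions are \emph{marked}, and a run
counts only if its number of marked transitions is divisible by $M$. Conditions
1 and 2 need no marks. For 3 and 4, $W$ marks the stretch that it measures.
Thus $W$ accepts all words exactly when the machine rejects the input. Let $s$
be the initial state of $W$. Add a separate final state $\top$ with an unmarked
loop for each letter.

Let $k$ be the sum of the $r$ primes, and let $\pi$ be a permutation of $k$
points with one cycle of each of these lengths. Its order is $M$. With
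$\tup y = (y_1,\ldots,y_k)$, and $x^j$ standing for $j$ copies of $x$, take the
rules
\[
\begin{array}{rcl@{\quad}l}
R_q(x,\tup y) & \Leftarrow & x \mapsto (z,x^j) * R_{q'}(z,\tup y)
  & (q \xrightarrow{j} q' \text{ unmarked})\\
R_q(x,\tup y) & \Leftarrow & x \mapsto (z,x^j) * R_{q'}(z,\pi\tup y)
  & (q \xrightarrow{j} q' \text{ marked})\\
R_q(x,\tup y) & \Leftarrow & x \mapsto (z) * T_1(z,\tup y)
  & (q \text{ final})\\
T_i(x,y_i,\ldots,y_k) & \Leftarrow &
  x \mapsto (z) * T_{i+1}(z,y_{i+1},\ldots,y_k) \wedge x = y_i
  & (1 \leq i \leq k)\\
T_{k+1}(x) & \Leftarrow & x \mapsto (x).
\end{array}
\]
The system is connected, each rule has at most one call, and each equality
involves the allocated variable. All models are lists with self-loops, hence
local. A model of $R_\top(\ax,\tup\alpha)$ spells an arbitrary word and later
visits the distinct addresses $\alpha_1,\ldots,\alpha_k$ in this order. It
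satisfies $R_s(\ax,\tup\alpha)$ exactly when some run on that word leads from
$s$ to a final state using $e$ marked transitions, where $\pi^e$ is the
identity. So $R_\top(\ax,\tup\alpha) \models R_s(\ax,\tup\alpha)$ exactly when
$W$ accepts all words.
\qed
\end{proof}

In \cite{irv}, this cost arises in the preprocessing that substitutes the
actual parameters into the rules. Here that step would need a copy of $R_q$ for
each power of $\pi$. It is followed in \cite[Sec.~4.2]{irv} by a syntactic
locality test, whose success yields the canonical trees on which the
completeness proof there relies. In a system that passes the test, each formal
parameter of each predicate $R$ is of one of two kinds. It is \emph{forward} if
it equals the address in every rule of $R$, and \emph{backward} if its argument
equals the caller's address in every call of $R$. For such systems, the
complexity claims of \cite{irv} hold.

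\begin{theorem}\label{thm:exptime}
Fix $w \geq 1$. Consider connected systems with one cell per rule in which
either every predicate has at most $w$ formal parameters, or every formal
parameter is forward or backward. The numbers of globals and selectors are
arbitrary. For these systems there is a polynomial-time reduction of entailment
to TA inclusion that is sound, and is complete whenever $H$ is local.
Entailment with local $H$ is EXPTIME-complete.
\end{theorem}

\begin{proof}
The second case reduces to the first with $w=2$. In a derivation of $H$ or $G$,
all forward arguments of an atom are equal, and so are all backward ones. Keep
one parameter of each kind, substitute it for the others, and equate the
corresponding arguments in each calling rule. The derivations change only by
losing repeated arguments.

In the first case, we decide $\lang{A} \subseteq \lang{B}$ in exponential time.
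Since $v \leq n$, both automata can be built in time $2^{O(n\log n)}$. All
letters of a tree in $\lang{A}$ give the globals the same names, so we treat
each of the at most $v^v$ namings separately. For a fixed naming, a state of
$B$ is given by a predicate, the presence or absence of a bar, and at most $w$
arguments. Each argument is a name, one of $w$ existential symbols, or one of
$w$ universal symbols. This leaves at most $2n(v+2w)^w$ states, a polynomial
number. Letters have arity less than $n$. So the subset construction for $B$,
followed by an emptiness test for the product of its complement with $A$, takes
exponential time.

TA inclusion is EXPTIME-hard (Section~\ref{sec:prelim-ta}). Hence we can
compute from the system, in polynomial time, automata $A'$ and $B'$ such that
$\lang{A'} \subseteq \lang{B'}$ if and only if $\lang{A} \subseteq \lang{B}$.
Theorem~\ref{thm:main} now gives both the reduction and the upper bound.

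For the lower bound, take two TA over letters $1,\ldots,g$, with disjoint sets
of states and, without loss of generality, single final states $s$ and $s'$.
Turn each transition $j(q_1,\ldots,q_m) \to q$ into the rule
\[
  R_q(x) \Leftarrow x \mapsto (y_1,\ldots,y_m,\nil^j)
    * R_{q_1}(y_1) * \cdots * R_{q_m}(y_m).
\]
The only parameter is forward. The models of $R_q(\ax)$ are the tree-shaped
heaps rooted at $\ax$ that encode a tree with a run ending in $q$, and a heap
determines the tree it encodes. So the inclusion holds exactly when
$R_s(\ax) \models R_{s'}(\ax)$.
\qed
\end{proof}

The passage to $A'$ and $B'$ is unnecessary if the numbers of selectors and
globals are also fixed. A usable rule then has boundedly many calls, and
variables that occur only in equalities can be removed. So $v$ is bounded, and
$A$ and $B$ themselves have sizes $O(n)$ and $O(n^2)$.

\section{Conclusion}

Local entailment reduces to TA inclusion because both sides unfold along the
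same undirected tree. Once both automata read the left-hand derivation, a
change of root amounts to moving an atom across a magic wand, and one
construction serves local and non-local systems alike. The remaining cost lies
in the parameters. For rules with one cell, the problem is EXPTIME-complete
when parameters are few or only link neighbouring cells, and EXPSPACE-hard when
arbitrarily many of them can be permuted along a list.

\end{document}
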